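# Optimally Driven Two-Photon Qubit-Resonator Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong qubit drive turns the two-photon Jaynes-Cummings interaction into qubit-conditional squeezing. We determine how much drive this gate requires. For coupling $g$, squeezing parameter $r$ and error $\epsilon$, we first prove that the established constant-drive protocol needs an amplitude of order at least $ge^{4r}/\epsilon$. We then construct a shaped drive that works on all inputs with at most $K$ photons. It lasts at most $(r+1)/g$, and its peak amplitude is $O(gN)$ and its area $O(N)$, where $N=e^{2r}[K+\ln(1/\epsilon)]$, apart from an additive term polylogarithmic in $1/\epsilon$. The coupling is never switched off, and no ancilla, resonator drive or instantaneous pulse is used. Finally, we match these costs with lower bounds that hold for every qubit drive. At a given amplitude, shaping asymptotically doubles the attainable squeezing in decibels and improves the dependence on the error exponentially.

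## I. Introduction

Controlling an oscillator through a single qubit is central to bosonic error correction, sensing and simulation. The coupling between the two is often fixed by the device, and it is the qubit drive that turns it into a useful gate. The amount of drive that a gate requires is therefore a basic measure of its cost.

A strong drive converts the Jaynes-Cummings (JC) interaction into a conditional displacement [1]. Ayyash, Xu, Ashhab and Mariantoni extended this mechanism to multiphoton couplings [2]. For the two-photon coupling, which superconducting circuits can host [2,3], they obtained qubit-conditional squeezing (QCS) and applied it to qubit encoding and phase estimation. Their derivation uses a rotating-wave approximation (RWA) with respect to the drive amplitude. Squeezing raises the photon number exponentially, so the neglected terms do not remain small.

Conditional squeezing has also been proposed with other couplings [4–6] and realized with trapped ions [7]. A recent refocusing scheme cancels spurious phases in a parametrically pumped resonator [8]. Among general methods, JC control is known to be universal [9–11]. Product formulas [12] and high-frequency expansions [13] have rigorous error bounds, which at fixed order decrease as a power of the resources. Quantum signal processing reaches polylogarithmic precision cost for bosonic gates that reduce to a family of two-level problems [14,15]. QCS does not reduce to the JC doublets in this way, because it has to be separated from a second, noncommuting squeezing generator.

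In this paper, we find the optimal drive cost of QCS, which to our knowledge was not known. Section II states the result and proves the lower bounds. Section III constructs the drive. Section IV discusses applications and implementation, and Sec. V concludes. The appendices contain the technical derivations.

## II. Limits of driving-enhanced two-photon interactions

### A. System Hamiltonian

We set $\hbar=1$ and start from the cross-resonant two-photon Hamiltonian of Ref. [2], with a time-dependent drive:

$$
H(t)=H_{\rm JC}+\tfrac12\vec\Omega(t)\cdot\vec\sigma,\qquad H_{\rm JC}=g(\sigma_+a^2+\sigma_-a^{\dagger2}).\tag{1}
$$

Here $g>0$ is constant, $\Omega_x$ and $\Omega_y$ are the drive quadratures, and $\Omega_z$ is the qubit detuning. The vector $\vec\Omega(t)$ is bounded and piecewise continuous on $[0,T]$. Its area is $\mathcal A=\int_0^T|\vec\Omega|\,dt$.

We write $\hat n=a^\dagger a$. The operator $P_M$ projects onto $\hat n\le M$, for either qubit state, and $Q_M=1-P_M$. The symbols $C$, $c$ and $O(\cdot)$ refer to absolute positive constants.

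### B. Target gate and main result

The QCS gate is

$$
U_r=\exp\!\left(-\tfrac{ir}{2}\sigma_xX\right),\qquad X=a^2+a^{\dagger2}.\tag{2}
$$

The protocol of Ref. [2] approximates it with a constant $\Omega_x$ applied for a time $r/g$. We say that a drive with propagator $U$ has error $\epsilon$ if

$$
\|(U-U_r)P_K\|\le\epsilon.\tag{3}
$$

The cost is governed by

$$
N=e^{2r}\,[K+\ln(1/\epsilon)].\tag{4}
$$

**Theorem.**

(a) For $r\ge1$ and $\epsilon$ below an absolute constant, a constant drive $\vec\Omega=(\Omega,0,\Delta)$ of any duration has error $\epsilon$ only if $|\Omega|\ge c\,g\,e^{4r}/\epsilon$.

(b) For $r\ge3$ and $\epsilon\le10^{-2}$, every drive with error $\epsilon$ obeys

$$
T>\frac{r-2}{g},\qquad \int_{(r-2)/g}^{T}|\vec\Omega|\,dt\ge\frac{N}{60}.\tag{5}
$$

In particular, $\mathcal A\ge N/60$. If $T\le(r+1)/g$, then also $\max|\vec\Omega|\ge gN/180$.

(c) There is an absolute constant $p$ such that, for all $r\ge1$, $K\ge0$ and $\epsilon\le1/e$, some drive has error $\epsilon$ and

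$$
T\le\frac{r+1}{g},\qquad \max|\vec\Omega|\le CgN',\qquad \mathcal A\le CN',\tag{6}
$$

where $N'=N+\ln^p(1/\epsilon)$.

Parts (b) and (c) fix the optimal duration up to an additive $3/g$. They fix the optimal area, and the optimal peak amplitude at this duration, up to constant factors whenever $\ln^p(1/\epsilon)\le N$. This range includes errors that are doubly exponentially small in $r$.

### C. Constant driving

For a constant drive, squaring Eq. (1) gives the conserved operator

$$
Y=H^2-\frac{\Omega^2+\Delta^2}{4}=H_{\rm JC}^2+\frac{g\Omega}{2}X.\tag{7}
$$

Start from $|g,0\rangle$. Let $\psi$ be the actual final state and $\phi$ the target, with $\|\psi-\phi\|\le\epsilon$. We may include qubit rotations before and after $U_r$ in the target, which covers the dressed basis and interaction picture of Ref. [2].

The actual evolution conserves $Y$, and the target evolution conserves $X$. Hence $Y$ in the state $\psi$, and $g\Omega X/2$ in the state $\phi$, both have mean zero and standard deviation $g|\Omega|/\sqrt2$. It follows that

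$$
|\langle\psi|H_{\rm JC}^2|\phi\rangle|
=\left|\langle Y\psi|\phi-\psi\rangle-\tfrac{g\Omega}{2}\langle\psi-\phi|X\phi\rangle\right|
\le\sqrt2\,g|\Omega|\epsilon.
$$

On the other hand, $H_{\rm JC}^2/g^2$ equals $\hat n(\hat n-1)$ on $|g\rangle$ and $(\hat n+1)(\hat n+2)$ on $|e\rangle$. The state $\phi$ has the photon distribution of a squeezed vacuum, so

$$
\langle\phi|H_{\rm JC}^2|\phi\rangle\ge3g^2\sinh^4r,\qquad \|H_{\rm JC}^2\phi\|=O(g^2e^{4r}).
$$

For small $\epsilon$ we obtain $|\langle\psi|H_{\rm JC}^2|\phi\rangle|\ge cg^2e^{4r}$, which proves (a).

### D. Arbitrary driving

We need two bounds on photon growth. We derive them in the *truncated model*, where $a^2$ is replaced by $P_\Lambda a^2P_\Lambda$ on the range of $P_\Lambda$.

Consider a coupling $g(\Gamma a^2+\Gamma^\dagger a^{\dagger2})$ with any qubit drive. The choice $\Gamma=\sigma_+$ gives Eq. (1), and $\Gamma=\sigma_x/2$ generates $U_{gt}$. In both cases

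$$
\pm i(\Gamma a^2-\Gamma^\dagger a^{\dagger2})\le\hat n+1.
$$

For $\sigma_\pm$ this follows in each doublet from $n(n-1)\le(n-1)(n+1)$. The case $\sigma_x/2$ follows by averaging.

The vector $\varphi=e^{\gamma(t)(\hat n+1)}\psi(t)$ therefore satisfies

$$
\tfrac12\tfrac{d}{dt}\|\varphi\|^2\le(\dot\gamma+g\sinh2\gamma)\langle\varphi|\hat n+1|\varphi\rangle.
$$

The right side vanishes if $\tanh\gamma=e^{-2gt}\tanh1$. Since $\tanh1>3/4$, we find

$$
\|Q_MU(t)P_K\|\le\exp\!\left(K+1-\tfrac34e^{-2gt}M\right).\tag{8}
$$

For $K\le\Lambda$, Duhamel's formula compares the full propagator $U$ with the truncated one $\tilde U$:

$$
\|[U(t)-\tilde U(t)]P_K\|\le gt(\Lambda+2)\max_{t'\le t}\|Q_{\Lambda-2}\tilde U(t')P_K\|.\tag{9}
$$

The right side vanishes as $\Lambda\to\infty$, so our bounds also hold in the full model.

For the second bound, note that only the transverse drive changes the excitation number $\hat m=\hat n/2+\sigma_+\sigma_-$. The anti-Hermitian part of $e^{\hat m}He^{-\hat m}$ has norm at most $\frac12|\vec\Omega|\sinh1\le|\vec\Omega|$. Thus $\|e^{\hat m}\psi\|$ grows by at most $e^{\mathcal A}$, and

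$$
\|Q_MUP_K\|\le\exp\!\left[\mathcal A+1-(M-K)/2\right].\tag{10}
$$

To prove (b), set $k=\max\{K,\ln(1/\epsilon)\}$ and $M=e^{2r}k/6$. We claim that some normalized input $\psi$ in the range of $P_K$ has $\|Q_MU_r\psi\|\ge3\epsilon$.

If $k=K$, take the Fock state $|K\rangle$. After squeezing, $\hat n+\frac12$ has mean $(K+\frac12)\cosh2r$ and variance $\frac12(K^2+K+1)\sinh^22r$. By the Paley-Zygmund inequality, it exceeds half its mean with probability at least $1/12>9\epsilon^2$. In that event $\hat n>M$.

Otherwise, take the vacuum. The probability of $2j$ photons is

$$
\binom{2j}{j}\frac{\tanh^{2j}r}{4^j\cosh r}\ge\frac{\exp(-6je^{-2r})}{2\sqrt j\,e^{r}}.
$$

Summing over $\lceil M/2\rceil<j\le2\lceil M/2\rceil$ gives at least $0.9\,\epsilon\sqrt{\ln(1/\epsilon)/96}\ge9\epsilon^2$. This proves the claim.

A drive with error $\epsilon$ must therefore give $\|Q_MU\psi\|\ge2\epsilon$. Until $t_0=(r-2)/g$, however, Eq. (8) gives

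$$
\|Q_{M/2}U(t)\psi\|\le\exp(k+1-e^4k/16)\le\epsilon.
$$

Hence $T>t_0$, and the evolution after $t_0$ satisfies $\|Q_MU(T,t_0)P_{M/2}\|\ge\epsilon$. By Eq. (10), its area is at least $M/4-1-\ln(1/\epsilon)\ge N/60$. This proves (b).

## III. Engineering the gate with an optimal drive

The drive consists mainly of long constant segments, which do the squeezing at the full rate. A small set of auxiliary segments cancels their nonlinear phase. Short pulses between the segments remove all remaining errors and take a negligible share of the time.

### A. Short correction pulses

We work in the truncated model and measure time in units of $1/(g\Lambda)$. With $\vec w=\vec\Omega/(2g\Lambda)$, the Hamiltonian is

$$
H_w=\vec w\cdot\vec\sigma+J,\qquad J=\sigma_xx+\sigma_yy,\tag{11}
$$

where $x$ and $y$ are the truncations of $(a^2+a^{\dagger2})/2\Lambda$ and $i(a^2-a^{\dagger2})/2\Lambda$. The norms of $x$, $y$ and $J$ are at most one. For $\vec w'=(w_x,w_y,-w_z)$,

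$$
\sigma_zH_{w'}\sigma_z=-H_w.\tag{12}
$$

We use power series $F=\sum_uF_u\,u$, where $u$ runs over words in the noncommuting letters $x,y$. Their norm is

$$
\|F\|_b=\sum_u|F_u|\,b^{|u|},
$$

where $|u|$ is the length of the word. Let $\theta$ be the linear map that reverses every word. We call $F$ *symmetric* if $\theta F=F$ and *antisymmetric* if $\theta F=-F$. Throughout, $\delta\le1/e$ is an error tolerance and $\lambda=\ln(1/\delta)$.

**Lemma 1.** There are absolute constants $b\ge2$ and $p_1$ with the following property. Let $F_x,F_y,F_z$ be real symmetric series with $\|F_\mu\|_b=O(1)$. Then $\exp(-i\sum_\mu\sigma_\mu F_\mu)$ is produced within $\delta$ in operator norm by a drive with $|\vec w|=O(1)$ and duration $O(\lambda^{p_1})$.

The proof is in Apps. A and B. We call these drives *short pulses*. They include all qubit rotations, and their cost in the present units does not depend on $\Lambda$.

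### B. Dressed segments

Let $|\vec w|\ge w_0$, where $w_0$ is a large constant, and put $\sigma_w=\vec w\cdot\vec\sigma/|\vec w|$. The exact Schrieffer-Wolff generator [16] is

$$
S=\tfrac12\ln(\Sigma\sigma_w),\qquad\Sigma=H_w(H_w^2)^{-1/2}.
$$

These series converge, and $\|S\|_{2b}=O(1/|\vec w|)$. Since $\Sigma^2=\sigma_w^2=1$, the generator anticommutes with $\sigma_w$, and $e^{-S}\Sigma e^S=\sigma_w$. Hence $e^{-S}H_we^S$ commutes with $\sigma_w$.

The coefficients of $iH_w$ are quaternions, that is, real combinations of $1$ and the $i\sigma_\mu$. The same then holds for $i\Sigma$ and $S$. An anti-Hermitian quaternionic series has the form $G-i\sum_\mu\sigma_\mu F_\mu$, with $G$ real antisymmetric and each $F_\mu$ real symmetric.

For $S$, anticommutation with $\sigma_w$ forces $G=0$, so $e^{\pm S}$ are short pulses. For the Hamiltonian, we obtain

$$
-ie^{-S}H_we^S=G_w-i\sigma_w(|\vec w|+F_w).\tag{13}
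$$

Here $F_w$ and $G_w$ have no constant term and have $\|\cdot\|_{2b}=O(1)$.

Now surround a constant segment with $e^{\pm S}$ and qubit rotations. Equation (12) allows negative times, and conjugation by $\sigma_z$ flips $\sigma_x$. We therefore obtain both of the gates

$$
V_w^\pm(t)=\exp[t(\pm G_w-i\sigma_xF_w)]\tag{14}
$$

for any real $t$, with duration $|t|+O(\lambda^{p_1})$ and error $O(\delta)$.

### C. Cancelling the nonlinear phase

Suppose first that $x$ and $y$ commute, and write $\vec\xi=(x,y,0)$. Then $G_w=0$ and $F_w$ reduces to

$$
f_w=|\vec w+\vec\xi|-|\vec w|.
$$

We use the main drive $\vec w^{(0)}=Rw_0\vec e_x$ with $R\ge4$. Its phase equals $x$ plus nonlinear terms, which we now cancel.

Let $\mathsf P_l$ be the Legendre polynomials. Their generating function and recurrence relation give

$$
|\vec w+\vec\xi|=\sum_{l\ge0}(-1)^l\left[\frac{\xi^{l+2}}{(2l+3)w^{l+1}}-\frac{\xi^l}{(2l-1)w^{l-1}}\right]\mathsf P_l(\hat w\cdot\hat\xi),\tag{15}
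$$

where $w$ and $\xi$ are the lengths of the vectors and hats denote their directions.

Define a signed measure $\rho$ on the two spheres $w=w_0$ and $w=2w_0$. Relative to normalized surface measure, its densities are $\sum_l(2l+1)c_l\mathsf P_l(\hat w_x)$ and $\sum_l(2l+1)c_l'\mathsf P_l(\hat w_x)$, where

$$
c_l+2^{-l-1}c_l'=-R^{-l-1},\qquad
c_l+2^{1-l}c_l'=\begin{cases}0,&l=0,1,\\-R^{1-l},&l\ge2.\end{cases}\tag{16}
$$

By the addition theorem, these conditions cancel every term of Eq. (15) for the main drive except $Rw_0+x$. Thus

$$
f_{w^{(0)}}+\int f_w\,d\rho=x.
$$

The solution of Eq. (16) is $O(1/R)$ for $l=0,1$ and $O[(2/R)^{l-1}]$ for $l\ge2$. The total variation of $\rho$ is therefore $O(1/R)$.

We next discretize $\rho$. There are $O(d^2)$ Taylor coefficients of degree at most $d$. By Carathéodory's theorem, we can reproduce them with $O(d^2)$ signed point masses without increasing the total variation. The omitted terms have $\|\cdot\|_b=O(2^{-d})$.

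Multiply by a duration $L\ge2$ and take $d=O(\ln L)$. We obtain drives $\vec w^{(j)}$ and times $t_j$, for $0\le j\le j_*=O(\ln^2L)$, such that

$$
t_0=L,\qquad\sum_{j\ge1}|t_j|=O(L/R),\qquad\Big\|Lx-\sum_jt_jf_{w^{(j)}}\Big\|_b\le\tfrac14.\tag{17}
$$

The last norm is that of a series in commuting variables.

### D. Removing the quantum corrections

We abbreviate $V_j^\pm=V^\pm_{w^{(j)}}(t_j)$ and form the block

$$
W=e^{-i\sigma_xE}\;V_0^+\cdots V_{j_*}^+\;V_{j_*}^-\cdots V_0^-\;e^{-i\sigma_xE}.\tag{18}
$$

Its mirror symmetry cancels the first order in the commutator $[x,y]$. The higher orders can be absorbed in $E$.

**Lemma 2.** If $L\ge\lambda$ and $\Lambda\ge CL^5$, there is a real symmetric polynomial $E$ with $\|E\|_b\le1$ such that

$$
\|(W-e^{-2iL\sigma_xx})P_{\Lambda/2}\|\le\delta.\tag{19}
$$

The proof is in App. C. By Lemma 1, the two outer factors of $W$ are short pulses.

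### E. Assembling the gate

We first build a *stage* $U_s$ with $1/2\le s\le1$. Fix an error $\eta\le1/2$, a ratio $R$ above a large constant, and an integer $M$ with

$$
M\ge C\,[R\ln(M/\eta)]^{p_2},\qquad p_2=5(p_1+2).\tag{20}
$$

Set $\Lambda=400M$ and $\delta=\eta/\Lambda^2$. Choose $L$ between $R\lambda^{p_1+2}$ and twice that value so that $q=s\Lambda/2L$ is an integer. Equation (20) makes this possible and ensures that Lemma 2 applies.

A block contains $O(\lambda^2)$ short pulses, of total duration $O(\lambda^{p_1+2})=O(L/R)$. It therefore lasts $2L[1+O(1/R)]$. Repeating it $q$ times gives, in physical units,

$$
T\le(s+C/R)/g\le2/g,\qquad|\vec\Omega|\le CRgM.\tag{21}
$$

To bound the error, we compare block by block along the truncated target evolution of an input in the range of $P_M$. By Eq. (8), the amplitude of that evolution above $\Lambda/2$ never exceeds $e^{-M}$. The accumulated error is thus $O[q(\lambda^2\delta+e^{-M})]$. By Eqs. (8) and (9), removing the truncation from the actual and target evolutions adds $O(\Lambda e^{-M})$. Hence, in the full model,

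$$
\|(U-U_s)P_M\|\le\eta.\tag{22}
$$

Now divide $U_r$ into $\lceil r\rceil$ stages with $s=r/\lceil r\rceil$. For the stage that is followed by $k$ further stages, take

$$
M_k=\lceil C_1N'e^{-ks}\rceil,\qquad R_k=C_2(k+1)^2,\qquad\eta=\frac{\epsilon}{2\lceil r\rceil}.
$$

We choose $C_2$ large enough that the durations (21) sum to at most $(r+1)/g$.

Since $N'\ge e^{2r}$, we have $M_k\ge C_1\sqrt{N'}$ and $R_k=O(\ln^2N')$. The right side of Eq. (20) is then $O[\ln^{3p_2}(C_1N'/\epsilon)]$. So Eq. (20) holds for $p=6p_2$ and large $C_1$.

By Eq. (8), the ideal state entering this stage has amplitude above $M_k$ of at most

$$
\exp\!\left\{K+1-\tfrac34C_1e^{ks}[K+\ln(1/\epsilon)]\right\}\le2^{-k-3}\epsilon.
$$

The total error is at most $\sum_k(\eta+2^{-k-2}\epsilon)\le\epsilon$. Finally, $\sum_kR_kM_k=O(N')$, which bounds both $\max|\vec\Omega|/g$ and $\mathcal A$. This proves (c).

## IV. Applications and implementation

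### A. Attainable squeezing

Fix $K$ and a small $\epsilon$, and let $\Omega_{\max}$ be the available amplitude. By (a), a constant drive is limited to

$$
r\le\tfrac14\ln(\Omega_{\max}/g)+O(1).
$$

By (c), a shaped drive reaches

$$
r=\tfrac12\ln(\Omega_{\max}/g)-O(1),
$$

with an offset that depends on $K$ and $\epsilon$. The squeezing in decibels therefore doubles to leading order. By (b), no drive with $T\le(r+1)/g$ improves on the coefficient $1/2$.

### B. Encoding in squeezed superpositions

For $K=0$, the gate followed by a qubit measurement prepares the superpositions of orthogonally squeezed vacua proposed as logical states in Ref. [2]. Starting from $|g,0\rangle$, the outcomes have probabilities $\frac12(1\pm1/\sqrt{\cosh2r})$. Each conditional state therefore has error $O(\epsilon)$ for $r\ge1$. Because Eq. (3) is an operator-norm bound, it also covers arbitrary qubit inputs, including those entangled with a reference system.

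### C. Requirements on the device

The construction needs control of both drive quadratures and of the qubit detuning. Constant driving needs no such modulation. We bound the amplitudes of these controls but not their bandwidth.

The theorem is a statement about Eq. (1). It removes the RWA with respect to the drive amplitude, but retains the two-level approximation and the RWA with respect to the carrier frequencies. It does not include decoherence. We have not estimated $C$ or $p$, and the proof gives large values. The improvement is thus an asymptotic one, and we do not claim that this particular pulse sequence is advantageous at present device parameters.

## V. Summary and Conclusions

We have determined the drive needed for QCS in the two-photon JC model. Constant driving requires an amplitude of order at least $ge^{4r}/\epsilon$. Shaped driving requires order $ge^{2r}[K+\ln(1/\epsilon)]$, up to an additive polylogarithmic term. One drive attains the optimal duration, area and peak amplitude together.

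Two questions remain. The first is whether the additive term can be removed, which matters when $\epsilon\to0$ at fixed $r$. The second concerns interactions of order three and higher. Their squeezing generators are not essentially self-adjoint [17], so a target gate must be chosen before its cost can be defined.

## Appendix A: Reversing an always-on coupling

To use Eq. (12), we need an accurate $\sigma_z$ gate while the coupling acts. We show that $\mp i\sigma_z$ can be produced within $\delta$, with $|\vec w|=O(1)$ and duration $\lambda^{O(1)}$. The use of sequences that cancel their own inversion errors follows the idea of Ref. [18].

Use only the detuning. In each JC doublet the Hamiltonian is

$$
\beta\tau_x+w_z(t)\tau_z,\qquad0\le\beta\le1,
$$

where the $\tau_\mu$ are Pauli matrices and $\sigma_z$ acts as $\tau_z$. Uncoupled levels are covered by $\beta=0$. For a pulse with propagator $V$, reversing time gives the transpose $V^T$. Reversing both time and the sign of $w_z$ gives $V^\#=\tau_zV^{-1}\tau_z$.

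We use standard smooth cutoffs [19]. For $0<\gamma\le1$ and any symmetric interval, there is an even function $0\le\chi\le1$ that equals one on the interval, vanishes beyond distance $\gamma$ from it, and obeys $|\chi^{(k)}|\le(Ck^2/\gamma)^k$ for $k\ge1$.

We construct time-symmetric pulses of duration $T_j$ whose propagators $Z$ satisfy

$$
\|Z+i\tau_z\|\le e_j=e_0^{(3/2)^j}\quad\text{for }|\beta|\le1+2^{-j}.\tag{A1}
$$

For $j=0$, apply a large constant detuning $\bar w$ for a time $\pi/2\bar w$. This gives $e_0=\pi/\bar w$. Assume now that Eq. (A1) holds for $j$.

**Inverting free evolution.** Write $Z=-i\tau_ze^{B}$ with $\|B\|=O(e_j)$. Then $Z^\#=i\tau_ze^{-B}$. The first-order terms of $ZZ^\#$ and $Z^\#Z$ are opposite, so

$$
\check Z=Z^\#Z^\#Z=Z^{-1}+O(e_j^2).
$$

Let $V_0=e^{-iT'\beta\tau_x}$ for any $T'>0$. Then $V_1=ZV_0\check Z=V_0^{-1}+O(e_j)$, and $V_2=V_0V_1=1+O(e_j)$. It follows that $ZV_2^\#\check Z=V_2^{-1}+O(e_j^2)$, and hence

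$$
\check V_0=V_1ZV_2^\#\check Z=V_0^{-1}+O(e_j^2).\tag{A2}
$$

This is a physical pulse of duration $O(T_j+T')$.

**Correcting the flip.** Time symmetry gives

$$
Z=z_0-iz_1\tau_x-iz_3\tau_z
$$

with real coefficients. Since $Z(-\beta)=\tau_zZ(\beta)\tau_z$, the function $z_0$ is even and $z_1$ is odd. On the band (A1), both are $O(e_j)$ and $z_3=1+O(e_j^2)$.

Put $f=(z_0+iz_1)/2$. Duhamel's formula gives $|f^{(k)}|\le T_j^k$. Choose a cutoff $\chi$ equal to one on $|\beta|\le1+2^{-j-1}$ and supported in the band (A1). Define the real function

$$
h(t)=\frac1\pi\int\chi f\,e^{-2i\beta t}\,d\beta=O(e_j).
$$

Take $k=\lceil3\ln(1/e_j)\rceil$ and $T'=T_j+C2^jk^2$. Integrating by parts $k$ times gives $|h(t)|\le C(T'/2|t|)^k$. Therefore $\int_{|t|>T'}|h|\,dt=O(T'e_j^2)$.

Apply $w_z=h(t)$ on $[-T',T']$, with a copy of $\check V_0$ on each side. Up to $O(e_j^2)$, the result is the interaction-picture propagator of $h(t)(\tau_z\cos2\beta t+\tau_y\sin2\beta t)$. On the smaller band it equals

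$$
V_h=1-\tfrac i2(z_0\tau_z+z_1\tau_y)+O(T'^2e_j^2).
$$

The new time-symmetric pulse is

$$
V_h^TZV_h=Z-z_0+iz_1\tau_x+O(T'^2e_j^2)=-i\tau_z+O(T'^2e_j^2).
$$

Its duration is $O(T')$. By induction, $T'\le C^{j+1}\ln^2(1/e_0)$. If $e_0$ is a small enough constant, the new error is at most $e_j^{3/2}$ for every $j$, and $|h|\le\bar w$. After $O(\ln\lambda)$ iterations the error is below $\delta$ and the duration is $\lambda^{O(1)}$. The pulse $Z^\#$ gives $+i\sigma_z$.

## Appendix B: Synthesis of the short pulses

We prove Lemma 1 by successive correction, in the spirit of the Solovay-Kitaev algorithm and composite pulses [20,21]. Carathéodory's theorem, which is also used in Hamiltonian engineering [22], keeps each correction short.

Here and in App. C we use the Baker-Campbell-Hausdorff (BCH) series in Dynkin's form [23],

$$
\ln(e^{B_1}\cdots e^{B_k})=\sum_m\mathcal Z_m.
$$

Each $\mathcal Z_m$ is a combination of right-nested commutators of $m$ of the $B_i$. Assign weights $a_i\ge0$ to the $B_i$, and weight each commutator by the product of the weights of its entries. The majorant $-\ln(2-e^{\sum_ia_i})$ shows that

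$$
\text{the weighted sum of absolute coefficients in }\mathcal Z_m\text{ is at most }2\Big(2\sum_ia_i\Big)^m.\tag{B1}
$$

### 1. A norm that measures control cost

A *step* is a gate $e^{-itH_w}$ with $|t|\le1$ and $|\vec w|\le1$. By Eq. (12) and App. A, steps with $t<0$ are available within $O(\delta)$ in time $\lambda^{O(1)}$.

An *atom* of length $\ell$ is an operator $O=\pm V(iH_w)V^{-1}$, where $|\vec w|\le1$ and $V$ is a product of at most $\ell$ steps. We have $\|O\|\le2$, and $e^{tO}$ takes at most $2\ell+\lceil|t|\rceil$ steps.

Let $\chi$ be a cutoff equal to one on $[-4,4]$. Define the real function $\varkappa$ by $\int\varkappa(t)e^{i\omega t}dt=i\omega\chi(\omega)$. The derivative bounds on $\chi$ give $|\varkappa(t)|\le Ce^{-2\alpha\sqrt{|t|}}$ for some $\alpha>0$. Evaluating matrix elements in the eigenbasis of $O_1$ shows that

$$
[O_1,O_2]=\int\varkappa(t)\,e^{tO_1}O_2e^{-tO_1}\,dt.\tag{B2}
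$$

On the real span of the atoms, which is finite dimensional, define

$$
\|A\|_*=\inf\Big\{\sum_i|c_i|e^{\alpha\sqrt{\ell_i}}:A=\sum_ic_iO_i\Big\},
$$

where $O_i$ has length $\ell_i$. This norm satisfies $\|A\|\le2\|A\|_*$.

By antisymmetry, we may assume $\ell_1\le\ell_2$ in Eq. (B2). The conjugated operator is then an atom of length at most $2\ell_1+\ell_2+|t|+1$. The square root of this length is at most $\sqrt{\ell_1}+\sqrt{\ell_2}+\sqrt{|t|}+1$. Hence the span is a Lie algebra, and

$$
\|[A,B]\|_*\le C\|A\|_*\|B\|_*.\tag{B3}
$$

### 2. Compression and iteration

Let $\|A\|_*$ be below a small constant. Choose a representation of $A$ whose weighted sum is at most $2\|A\|_*$. Discarding the atoms with $\ell>(\lambda/\alpha)^2$ changes $A$ by $O(\delta)$.

Viewed as a series in $x,y$ with matrix coefficients, an atom has norm at most $5e^{10\ell}$ at $b=2$. Every remaining atom is thus within $\delta$ of a polynomial of degree $k=O(\lambda^2)$.

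Such polynomials span an operator space of dimension $O(k^2)$, independently of $\Lambda$. Indeed, on Fock states with $n\le\Lambda-2k$, they act as combinations of $a^{\dagger i}a^j$ with $i+j\le2k$. Each of the remaining $O(k)$ columns has only $O(k)$ possible nonzero entries.

Apply Carathéodory's theorem in this space to the polynomial approximations of $e^{-\alpha\sqrt{\ell_i}}O_i$. We obtain $A'=\sum_ic_i'O_i$ with $O(\lambda^4)$ terms, no larger weighted sum, and $\|A-A'\|=O(\delta)$.

The product $V=\prod_ie^{c_i'O_i}$ takes $O(\lambda^6)$ steps. By Eqs. (B1) and (B3),

$$
V^{-1}e^{A'}=e^{A''},\qquad\|A''\|_*\le C\|A\|_*^2\le\tfrac12\|A\|_*.
$$

Repeat the procedure with $A''$. After $O(\lambda)$ rounds the remainder is below $\delta$. We have produced $e^A$ with $O(\lambda^7)$ steps and total error $O(\lambda^7\delta)$, including the errors of the backward steps.

Replacing $\delta$ by $c\delta^2$ gives error $\delta$ in time $\lambda^{O(1)}$. Any $A$ with $\|A\|_*=O(1)$ is handled by dividing $e^A$ into $O(1)$ equal factors.

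### 3. Symmetric series have bounded cost

For a resonator operator $F$, let $\mathcal N(F)=\max_\mu\|i\sigma_\mu F\|_*$. The operators $iJ$ and $i\sigma_\mu$ are combinations of atoms of length zero. Their commutators show that $\mathcal N(1)$, $\mathcal N(x)$ and $\mathcal N(y)$ are $O(1)$.

The identity $[i\sigma_xF,i\sigma_yG]=-i\sigma_z\{F,G\}$ and its cyclic permutations give

$$
\mathcal N(\{F,G\})\le C\mathcal N(F)\mathcal N(G).
$$

A corresponding bound holds for triple products, because

$$
2(FGH+HGF)=\{F,\{G,H\}\}+\{H,\{F,G\}\}-\{G,\{F,H\}\}.
$$

We now give a quantitative form of Cohn's theorem [24] that anticommutators of two letters generate all symmetric polynomials. Write $u^+=u+\theta u$. Words of length at most two are immediate. Up to reversal and exchange of $x$ and $y$, every longer word is covered by one of

$$
\begin{aligned}
(xvx)^+&=x\,v^+x,\\
(xxv)^+&=\{x,(xv)^+\}-(xvx)^+,\\
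(xvy)^+&=(x\,v^+y+y\,v^+x)-(x\,\theta(v)\,y)^+.
\end{aligned}
$$

The third identity is needed only when $v$ begins with $y$ and ends with $x$. Its last term is then of the second type.

Each word thus reduces to shorter words in a bounded number of operations. By induction, $\mathcal N(u^+)\le b^{|u|+1}$ for an absolute constant $b\ge2$. A real symmetric series is $F=\frac12\sum_uF_uu^+$, so $\mathcal N(F)\le b\|F\|_b$. Together with the preceding subsection, this proves Lemma 1.

## Appendix C: Derivation of the corrected block

### 1. Reordering estimates

Let $z=[x,y]$. Without truncation, $z=-i(2\hat n+1)/\Lambda^2$, and direct calculation gives

$$
[x,z]=-\frac{4\nu^2y}{\Lambda^2},\qquad[y,z]=\frac{4\nu^2x}{\Lambda^2},\qquad
z^2=-\frac{4\nu^2(x^2+y^2)}{\Lambda^2}+\frac{3\nu^4}{\Lambda^4}.\tag{C1}
$$

Here $\nu$ is the identity operator. We treat it as an extra central letter so that the relations are homogeneous.

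Let $\mathcal Q$ be the algebra of polynomials in $x,y,\nu$, modulo Eq. (C1) and all words longer than $D$. Give it the quotient norm $\|\cdot\|_{\mathcal Q}$ induced by $\|\cdot\|_b$. It is finite dimensional, and both $\theta$ and complex conjugation of coefficients are isometries on it. Put $\kappa=D^5/\Lambda^2$.

Consider a word $u$ with $j$ letters $x$, $k$ letters $y$ and $l$ letters $\nu$. Let $I(u)$ count the pairs in which a $y$ stands to the left of an $x$. In $\mathcal Q$,

$$
u=\nu^l\left[x^jy^k-I(u)\,z\,x^{j-1}y^{k-1}\right]+O(\kappa b^{|u|}),\tag{C2}
$$

where the second term is absent if $jk=0$.

To see this, sort $u$ using $yx=xy-z$. The $I(u)\le D^2$ exchanges each leave a term with one factor $z$. By Eq. (C1), moving that factor to the left has relative cost $O(D/\Lambda^2)$. Sorting the remaining letters leaves at most $D^2$ terms with two factors $z$. Each has relative size $O(D/\Lambda^2)$, by bringing the two factors together and using Eq. (C1). This proves Eq. (C2).

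We draw two consequences. First, $I(u)+I(\theta u)=jk$, so $u+\theta u$ depends only on its letters up to the error in Eq. (C2). For a symmetric series $F$ with commutative image $f$, it follows that

$$
\|F\|_{\mathcal Q}\le\|f\|_b+C\kappa\|F\|_b.\tag{C3}
$$

Second, if $u$ and $u'$ have the same letters, then $I(vu)-I(vu')=I(uv)-I(u'v)$ for any word $v$. Hence $[v,u-u']$ has relative size $O(\kappa)$. By linearity, with all norms taken in $\mathcal Q$,

$$
\begin{aligned}
\|[B_1,B_2-\theta B_2]\|&\le C\kappa\|B_1\|\|B_2\|,\\
\|[B_1,[B_2,B_3]]\|&\le C\kappa\|B_1\|\|B_2\|\|B_3\|.
\end{aligned}\tag{C4}
$$

### 2. Choice of the correction

Take $D=\lceil C'L\rceil$, with $C'$ a large constant. The hypothesis $\Lambda\ge CL^5$ makes $\kappa L^4$ as small as we wish and ensures $4D\le\Lambda$.

On the eigenspace $\sigma_x=+1$, the block (18) is

$$
W_+=e^{-iE}e^{B_0}\cdots e^{B_{j_*}}e^{\theta B_{j_*}}\cdots e^{\theta B_0}e^{-iE},\qquad
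B_j=t_j(G_{w^{(j)}}-iF_{w^{(j)}}).
$$

On $\sigma_x=-1$, both the block and its target are the complex-conjugate series. It therefore suffices to treat $W_+$.

Let $E$ range over the unit ball of real symmetric elements of $\mathcal Q$ with no constant term. The element $W_+$ is unitary and symmetric, so its logarithm is $-i$ times a real symmetric element. Write

$$
\ln W_+=-2i\Big(E+\sum_jt_jF_{w^{(j)}}\Big)+\mathcal R(E),\qquad\mathcal R=\sum_{m\ge2}\mathcal Z_m.
$$

The norms of the exponents sum to $O(L)$. Scaling them by a common factor preserves the mirror symmetry, so each $\mathcal Z_m$ is symmetric.

We may therefore replace each commutator in $\mathcal Z_2$ by its symmetric part,

$$
\tfrac12\big([B,B']+\theta[B,B']\big)=\tfrac12\big([B,B'-\theta B']+[B-\theta B,\theta B']\big).
$$

Equation (C4) then gives $\|\mathcal Z_2\|_{\mathcal Q}=O(\kappa L^2)$. For $m\ge3$, Eqs. (B1) and (C4) give

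$$
\|\mathcal Z_m\|_{\mathcal Q}\le(CL)^m\kappa^{\lfloor(m-1)/2\rfloor}.
$$

Thus $\|\mathcal R(E)\|_{\mathcal Q}=O(\kappa L^4)$.

Consider the continuous map

$$
E\mapsto Lx-\sum_jt_jF_{w^{(j)}}+\frac{\mathcal R(E)}{2i}.
$$

By Eqs. (17) and (C3), its values have norm at most $1/4+O(\kappa L^4)\le1$. It maps the ball into itself, and Brouwer's theorem gives a fixed point. At that point,

$$
W_+=e^{-2iLx}\quad\text{in }\mathcal Q.\tag{C5}
$$

Choose a real symmetric polynomial representing $E$ with $\|E\|_b\le1$. Setting $\nu=1$ does not increase its norm.

Finally, evaluate both sides of Eq. (C5) on the truncated operators. Their difference, through degree $D$, lies in the ideal generated by Eq. (C1). This part annihilates the range of $P_{\Lambda/2}$, because words of length at most $D$ acting there are unaffected by the truncation.

Both series have $\|\cdot\|_b\le e^{O(L)}$. Their terms of degree above $D$ therefore contribute at most $2^{-D}e^{O(L)}\le\delta$ in operator norm, for large $C'$. This proves Lemma 2.
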